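\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\Tail}{\operatorname{Tail}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Gradient regularity by doubling variables]{A short proof of gradient regularity for nonlocal double phase equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the interior $C^{1,\alpha}$ estimate of Fang and Zhang for the nonlocal double phase equation
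$$
\int_{\Rd}\left(\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{d+sp}}+a(x,y)\frac{|u(x)-u(y)|^{q-2}(u(x)-u(y))}{|x-y|^{d+tq}}\right)dy=0 .
$$
The proof consists of one doubling of variables lemma and an iteration. It does not differentiate the equation, and it uses neither De Giorgi iteration nor regularity theory for linear equations. It applies to Lipschitz viscosity solutions, with an exponent $\alpha$ independent of the coefficient $a(\cdot)$. The constant in the estimate depends on the size of the solution. This dependence is missing from the original statement, and we show by an example that it is necessary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec1}

This paper concerns the H\"older continuity of the gradient of viscosity solutions to
\begin{equation}
\label{main}
\cL u(x):=\mathrm{P.V.}\int_{\Rd}\left(\frac{J_p(u(x)-u(y))}{|x-y|^{d+sp}}+a(x,y)\frac{J_q(u(x)-u(y))}{|x-y|^{d+tq}}\right)dy=0,
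\end{equation}
where $J_l(\tau)=|\tau|^{l-2}\tau$, $s,t\in(0,1)$, $2\le p\le q$ and $a(x,y)\ge0$. The growth and the order of $\cL$ both change with the size of $a(\cdot)$. The local model of \eqref{main} is the double phase equation
\begin{equation}
\label{local}
\operatorname{div}\big(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du\big)=0 .
\end{equation}

\subsection{Overview of related literature}

For $a\equiv0$, Eq.~\eqref{main} is the fractional $p$-Laplace equation. Its solutions are H\"older continuous by the work of Di Castro, Kuusi and Palatucci \cite{DKP16} and of Lindgren \cite{Lin16}. Biswas and Topp \cite{BT25} and Biswas and Sen \cite{BS25} obtained Lipschitz bounds by the method of Ishii and Lions \cite{IL90}, a nonlocal form of which was developed in \cite{BCI11}.

Giovagnoli, Jesus and Silvestre \cite{GJS25} proved $C^{1,\alpha}$ regularity for $2\le p<2/(1-s)$. Their proof has three stages. First, a De Giorgi iteration for the differentiated equation lowers $\sup|\nabla u|$, unless $\nabla u$ is close in measure to a nonzero vector. Second, an Ishii--Lions argument makes this closeness uniform. Third, H\"older estimates for linear equations with rough kernels finish the proof. This scheme was adapted to the parabolic equation in \cite{GJS26}, and source terms were treated in \cite{GJ26}. Zhang \cite{Zha26} settled the range $1<p<2$, $sp>p-1$, by compactness, linear theory and a Liouville theorem.

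For \eqref{local}, gradient H\"older continuity is due to Colombo and Mingione \cite{CM15a,CM15b}. De Filippis and Palatucci \cite{DP19} introduced \eqref{main} and proved H\"older continuity of its viscosity solutions; see Byun, Ok and Song \cite{BOS22} for weak solutions when $s\le t$. Fang and Zhang \cite[Theorem 1.1]{FZ26} carried the three stages of \cite{GJS25} over to \eqref{main}, and obtained an a priori $C^{1,\alpha}$ estimate for $C^1$ solutions. We know of no other proof of that estimate.

\subsection{The main result}

Our aim is to prove the estimate of \cite{FZ26} by the maximum principle alone. The coefficient is subject to the same conditions as in that paper:
\begin{itemize}
\item[($A_1$)] $a(x,y)=a(y,x)$;
\item[($A_2$)] $a(x+z,y+z)=a(x,y)$;
\item[($A_3$)] $0\le a(x,y)\le\|a\|_\infty<\infty$;
\item[($A_4$)] $|a(x_1,y_1)-a(x_2,y_2)|\le[a]_\lip(|x_1-x_2|+|y_1-y_2|)$.
\end{itemize}
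On the exponents we impose only
\begin{itemize}
\item[($H$)] $2\le p\le q$ and $p(1-s)\le q(1-t)<1$.
\end{itemize}
The hypotheses of \cite[Theorem 1.1]{FZ26} include $2\le p<q<1/(1-t)$ and $tq\le sp+q-p$, so they imply $(H)$. The further conditions $s\le t$ and $tq\le sp+1$ assumed there are not used here. We write $\|\cdot\|_\lip=\|\cdot\|_\infty+[\,\cdot\,]_\lip$ and
$$
M(u):=\|u\|_{\lip(B_2)}+\Tail_{q-1,tq}(u;2),\qquad
\Tail_{q-1,tq}(u;2)^{q-1}:=\int_{|y|\ge2}\frac{|u(y)|^{q-1}}{|y|^{d+tq}}\,dy .
$$

\begin{theorem}
\label{thm1}
Assume $(A_1)$--$(A_4)$ and $(H)$. There are $\alpha\in(0,1)$ and $C\ge1$, depending only on $d,s,t,p,q$, with the following property. If $u$ is a viscosity solution of \eqref{main} in $B_2$ and $M:=M(u)<\infty$, then $u\in C^{1,\alpha}(B_1)$ and
\begin{equation}
\label{est}
\|u\|_{C^{1,\alpha}(B_1)}\le C\big(1+\|a\|_\lip M^{q-p}\big)^{\alpha}M .
\end{equation}
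\end{theorem}

The estimate printed in \cite[Theorem 1.1]{FZ26} is $\|u\|_{C^{1,\alpha}(B_1)}\le CM$, with $\alpha$ and $C$ depending on $d,s,t,p,q,\|a\|_\lip$. For $M\le1$, or for $M$ below any fixed bound, this is contained in \eqref{est}. The proof in \cite{FZ26} reduces the general case to this one by dividing $u$ by its size. However, $u/M$ solves \eqref{main} with coefficient $M^{q-p}a$, so the resulting constants depend on $\|a\|_\lip M^{q-p}$. Our second result shows that, without a bound on $M$, the printed estimate is false. Thus the factor in \eqref{est} cannot be dropped.

\begin{theorem}
\label{thm2}
Let $d=1$, $p=2$, $q=3$ and $s=t=\frac34$, which satisfy all the hypotheses of \cite[Theorem 1.1]{FZ26}. There are coefficients $a_n$ satisfying $(A_1)$--$(A_4)$ with $\|a_n\|_\lip=1$, and corresponding solutions $u_n\in C(\R)\cap C^\infty(B_4)$ of \eqref{main} in $B_2$, such that
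$$
[u_n']_{C^{0,\alpha}(B_1)}\big/M(u_n)\to\infty\qquad\text{for every }\alpha\in(0,1).
$$
\end{theorem}

\begin{remark}
Theorem \ref{thm1} does not assume $u\in C^1$; in \cite{FZ26} the removal of this assumption is deferred to a separate work. The Lipschitz regularity of bounded solutions \cite[Theorem 1.2]{FZ26} is a different result, which we neither use nor reprove. For $a\equiv0$, our range $p<1/(1-s)$ is smaller than the one in \cite{GJS25}.
\end{remark}

Here is the idea of the proof. Write $u=\xi\cdot x+\rho w$, with $w$ almost $1$-Lipschitz, and suppose $|\nabla w(0)|>1-\theta$. Then
$$
w(x)-w(y)-(1-\theta)|x-y|-\theta\Big(|x|^2+|y|^2-\tfrac14|x-y|^{4/3}\Big)
$$
has a positive maximum at two points, a distance $r$ apart. Comparing the equation at these points gives a gain of order $\theta r^{4/3}$ and an error of order $\theta r^{3/2}$. Both are linear in $\theta$, so $r$ is bounded below \emph{independently of $\theta$}. At such a distance the strict monotonicity of the operator forces $w$ to be nearly affine when $\theta$ is small. A second use of the same lemma shows that $\nabla w$ is then close to a constant vector. In every case the ball containing the values of $\nabla u$ shrinks. This one step replaces all three stages.

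Several ingredients have precedents. The alternative between lowering the gradient bound and being nearly affine is classical for the $p$-Laplacian (see, e.g., \cite{Eva82}), and it drives \cite{GJS25,FZ26}. Those two papers also apply the Ishii--Lions method to $u-e\cdot x$; compare \cite{IS13}. The fact that an entire solution attaining its Lipschitz constant at two points is affine appears, for $p<2$, in \cite[Lemma 2.3]{Zha26}. The third-point inequality in Lemma \ref{lem5-1}(d), which replaces the usual cone of directions, is an analytic relative of the refined basic coupling of jump processes \cite{LW19}. The point that appears to be new is the uniformity in $\theta$.

Section \ref{sec2} fixes the notation and localizes the equation. In Section \ref{sec3} we state the doubling lemma and deduce the one-step improvement, which is iterated in Section \ref{sec4} to give Theorem \ref{thm1}. The doubling lemma is proved in Section \ref{sec5}, and Theorem \ref{thm2} in Section \ref{sec6}.

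\section{Preliminaries}
\label{sec2}

Conditions $(A_1)$--$(A_4)$ and $(H)$ are in force throughout. A constant is \emph{universal} if it depends only on $d,s,t,p,q$. The letters $c,C$ denote positive universal constants, not necessarily the same at each occurrence. Bounds on gradients of Lipschitz functions are meant almost everywhere. Put
$$
\sigma_p=2-p(1-s),\qquad\sigma_q=2-q(1-t),\qquad\gamma=\frac{\sigma_q-1}{q}.
$$
By $(H)$ we have $1<\sigma_q\le\sigma_p<2$ and $0<\gamma<\frac12$. The function $a(z):=a(0,z)$ is even, and
$$
\cL u(x)=\mathrm{P.V.}\int_{\Rd}g(z,u(x)-u(x+z))\,dz,\qquad
g(z,\tau):=\frac{J_p(\tau)}{|z|^{d+sp}}+a(z)\frac{J_q(\tau)}{|z|^{d+tq}} .
$$
Note that $g$ is even in $z$, and odd and increasing in $\tau$.

\begin{definition}
\label{def1}
Let $f\in C(\Omega)$. Let $u:\Rd\to\R$ be continuous in $\Omega$, with $|u|^{p-1}(1+|y|)^{-d-sp}$ and $|u|^{q-1}(1+|y|)^{-d-tq}$ integrable on $\Rd$. We call $u$ a (viscosity) solution of $\cL u=f$ in $\Omega$ if the following holds. Suppose that $\varphi=u$ outside a ball $B_\delta(x)\subset\Omega$, that $\varphi\in C^2(B_\delta(x))$, and that $\varphi(x)=u(x)$. Then $\varphi\ge u$ implies $\cL\varphi(x)\le f(x)$, and $\varphi\le u$ implies $\cL\varphi(x)\ge f(x)$.
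\end{definition}

By the monotonicity of $g$, pointwise solutions are viscosity solutions. We measure the ellipticity of $\cL$ with
$$
K(z):=|z|^{-d-\sigma_p}+a(z)|z|^{-d-\sigma_q},\qquad\kappa(r):=r^{-\sigma_p}+a(0)r^{-\sigma_q}.
$$
Since $\sigma_p,\sigma_q\in(1,2)$, the function $r\kappa(r)$ decreases, $r^2\kappa(r)$ increases, and
\begin{equation}
\label{kappa}
\int_\delta^\infty\kappa(r)\,dr\le C\delta\kappa(\delta),\qquad\int_0^\delta r\kappa(r)\,dr\le C\delta^2\kappa(\delta).
\end{equation}

\begin{lemma}
\label{lem2-1}
Let $\tau\ge\tau'$ and $\mu=\max\{|\tau|,|\tau'|\}/|z|$. Then
\begin{equation}
\label{ell}
c\min\{1,\mu\}^{q-2}K(z)(\tau-\tau')\le g(z,\tau)-g(z,\tau')\le C\max\{1,\mu\}^{q-2}K(z)(\tau-\tau').
\end{equation}
If $[a]_\lip\le1$, then
\begin{equation}
\label{K}
\begin{aligned}
c|z|^{-d}\kappa(|z|)\le K(z)&\le C|z|^{-d}\kappa(|z|)&&\text{for }|z|\le100,\\
K(z)&\le2\kappa(1)|z|^{1-d-\sigma_q}&&\text{for }|z|\ge1 .
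\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For $l\ge2$, the difference $J_l(\tau)-J_l(\tau')$ is comparable to $(\mu|z|)^{l-2}(\tau-\tau')$. This gives \eqref{ell}. The bounds \eqref{K} follow from $|a(z)-a(0)|\le|z|$ and $\sigma_q\le\sigma_p$.
\end{proof}

For $\varphi$ of class $C^2$ near $x$, \eqref{ell} shows that $g(z,\varphi(x)-\varphi(x+z))$ differs from the odd function $g(z,-\nabla\varphi(x)\cdot z)$ by $O(|z|^2K(z))$. This error is integrable near $0$. Letting $\delta\to0$ in Definition \ref{def1}, we obtain
\begin{equation}
\label{visc}
\limsup_{\delta\to0}\int_{|z|>\delta}g(z,u(x)-u(x+z))\,dz\le f(x)
\end{equation}
whenever a $C^2$ function touches the solution $u$ from above at $x$. At points touched from below, the reverse inequality holds with $\liminf$.

We also record the scaling. If $\cL u=f$ and $\tau,N>0$, then $u(x_0+\tau x)/(N\tau)$ solves the equation with coefficient and right-hand side
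\begin{equation}
\label{scale}
\tilde a(z)=N^{q-p}\tau^{\sigma_p-\sigma_q}a(\tau z),\qquad\tilde f(x)=N^{1-p}\tau^{\sigma_p-1}f(x_0+\tau x).
\end{equation}
The next lemma disposes of the tail.

\begin{lemma}
\label{lem2-2}
Let $\cL u=0$ in $B_2$ and $M(u)\le1$. Let $\bar u$ be a $1$-Lipschitz extension of $u|_{B_2}$ to $\Rd$. Then $\cL\bar u=f$ in $B_{3/2}$, where $[f]_{\lip(B_{3/2})}\le C(1+\|a\|_\lip)$.
\end{lemma}

\begin{proof}
Since $\sigma_p,\sigma_q>1$, the function $\bar u$ has the integrability required in Definition \ref{def1}. By that definition, $\cL\bar u=f$ in $B_{3/2}$ with
$$
f(x)=\int_{|y|\ge2}\big[g(y-x,u(x)-\bar u(y))-g(y-x,u(x)-u(y))\big]\,dy .
$$
Put $T(y)=|y|+|u(y)|+|\bar u(y)|$. Because $|y-x|\ge|y|/4$, the integrand is Lipschitz in $x\in B_{3/2}$ with constant at most
$$
CT^{p-1}|y|^{-d-sp}+C\|a\|_\lip T^{q-1}|y|^{-d-tq}.
$$
Moreover,
$$
\frac{T^{p-1}}{|y|^{d+sp}}=\Big(\frac{T}{|y|}\Big)^{p-1}|y|^{1-d-\sigma_p}\le\Big(\frac{T}{|y|}\Big)^{q-1}|y|^{1-d-\sigma_q}=\frac{T^{q-1}}{|y|^{d+tq}} .
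$$
The integral of the last function over $\{|y|\ge2\}$ is at most $C$, since $M(u)\le1$, $|\bar u(y)|\le1+|y|$ and $\sigma_q>1$.
\end{proof}

\section{Improvement of the gradient bound}
\label{sec3}

The following lemma is the only place where the equation yields regularity. Its proof is given in Section \ref{sec5}.

\begin{lemma}
\label{key}
There are universal $r_*,c_*\in(0,1)$ with the following property. Let $[a]_\lip\le1$ and $\rho,\lambda,\theta\in(0,1]$. Let $u(x)=\xi\cdot x+\rho w(x)$, with $w$ locally Lipschitz in $\Rd$, and suppose that
\begin{itemize}
\item[(1)] $\cL u=f$ in $B_{20}$, with $[f]_\lip\le\rho\theta$;
\item[(2)] $|\nabla w(x)|\le\lambda+\theta(2+|x|^\gamma)$ in $\Rd$;
\item[(3)] $|\xi|\le2$ and $\big||\xi|-\rho\lambda\big|\ge\frac14$;
\item[(4)] $w$ is differentiable at $0$, and $|\nabla w(0)|>\lambda$.
\end{itemize}
Then there are $\xb,\yb\in B_{20}$ such that
\begin{equation}
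\label{key1}
|\xb-\yb|\ge r_*,\qquad w(\xb)-w(\yb)\ge\Big(\lambda-\frac\theta4\Big)|\xb-\yb| .
\end{equation}
If in addition $\theta\le c_*\eps^{d+q}$ for some $\eps\in(0,1)$, then
\begin{equation}
\label{key2}
w(x+\xb-\yb)-w(x)\ge w(\xb)-w(\yb)-\eps\qquad\text{for all }x\in B_{30}.
\end{equation}
\end{lemma}

We apply the lemma twice, first with $\theta$ small and then with $\theta=1$.

\begin{proposition}
\label{pro3-2}
There is a universal $\theta\in(0,\frac12]$ with the following property. Let $[a]_\lip\le1$, and let $u(x)=\xi\cdot x+\rho w(x)$ solve $\cL u=f$ in $B_{21}$, where $w$ is locally Lipschitz and
$$
[f]_\lip\le\rho\theta,\qquad|\nabla w(x)|\le1+\theta|x|^\gamma\quad\text{in }\Rd .
$$
Assume that either $\xi=0$ and $\rho=1$, or $|\xi|=1$ and $0<\rho\le\frac12$. Then one of the following holds:
\begin{itemize}
\item[(i)] $|\nabla w|\le1-\theta$ in $B_1$;
\item[(ii)] $|\nabla w-e|\le\frac12$ in $B_1$, for some $e\in\mathbb S^{d-1}$.
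\end{itemize}
\end{proposition}

\begin{proof}
Let $\eps\in(0,1)$ and $\theta\le\min\{\frac12,c_*\eps^{d+q}\}$; both will be fixed below. Suppose that (i) fails. Then $|\nabla w(x_0)|>1-\theta$ at some point of differentiability $x_0\in B_1$. Lemma \ref{key} applies to $w(x_0+\cdot)$ with $\lambda=1-\theta$. It gives a vector $h=re$, with $|e|=1$ and $r_*\le r<40$, such that
$$
w(x+h)-w(x)\ge r-\beta\qquad\text{for }x\in B_{21},
$$
where $\beta=\eps+C\theta$. Enlarging $C$, we also have $w(x)-w(y)\le|x-y|+\beta$ for $x,y\in B_{70}$. Hence, for $x,x+z\in B_{21}$,
\begin{align*}
w(x+z)-w(x)&=\big[w(x+h)-w(x)\big]-\big[w(x+h)-w(x+z)\big]\\
&\ge r-|h-z|-2\beta\ge e\cdot z-\frac{|z|^2}{2r}-2\beta,
\end{align*}
where we used $2r|h-z|\le r^2+|h-z|^2$. Set $v(x)=w(x)-e\cdot x$. Divide an arbitrary segment in $B_{21}$ into $n$ equal parts and add these inequalities. This gives
$$
\osc_{B_{21}}v\le\frac{C}{nr_*}+2n\beta .
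$$
We now fix $n$, then $\eps$, then $\theta$, all universal, so that $\osc_{B_{21}}v<r_*/4$.

Suppose that (ii) fails for this $e$. Then $|\nabla v(x_1)|>\frac12$ at some point of differentiability $x_1\in B_1$. We have $u=(\xi+\rho e)\cdot x+\rho v$, and
$$
|\xi+\rho e|\le\tfrac32,\qquad|\xi+\rho e|-\tfrac\rho2\ge\tfrac14,\qquad|\nabla v(x_1+x)|\le\tfrac12+(2+|x|^\gamma).
$$
So Lemma \ref{key} applies to $v(x_1+\cdot)$, with $(\xi,\lambda,\theta)$ replaced by $(\xi+\rho e,\frac12,1)$. Then \eqref{key1} gives $\osc_{B_{21}}v\ge r_*/4$, a contradiction.
\end{proof}

\section{H\"older continuity of the gradient}
\label{sec4}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
We may assume $M>0$. The function $u/M$ solves \eqref{main} with coefficient $M^{q-p}a$. Apply Lemma \ref{lem2-2} to it, and set $\Lambda=C(1+\|a\|_\lip M^{q-p})\ge2$. Renaming the extension and the new coefficient as $u$ and $a$, we have
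$$
|\nabla u|\le1\ \text{ in }\Rd,\qquad\cL u=f\ \text{ in }B_{3/2},\qquad[a]_\lip\le\Lambda,\qquad[f]_\lip\le\Lambda .
$$
It suffices to show that $[\nabla u]_{C^{0,\alpha}(B_1)}\le C\Lambda^\alpha$.

Take $\theta$ from Proposition \ref{pro3-2}, and let
$$
R=\max\{2^q,(6/\theta)^{1/\gamma}\},\qquad\tau_j=R^{-j}/\Lambda .
$$
In particular $R\ge\max\{21,1/\theta\}$. Fix $x_0\in B_1$. Starting from $\xi_0=0$ and $\rho_0=1$, we construct $\xi_j\in\Rd$ and $\rho_j\in[\frac12\rho_{j-1},(1-\theta)\rho_{j-1}]$ such that
\begin{equation}
\label{ind}
|\nabla u-\xi_j|\le\rho_j\ \text{ in }B_{\tau_j}(x_0),\qquad\text{and either }\ \xi_j=0\ \text{ or }\ |\xi_j|\ge2\rho_j .
\end{equation}
For $j=0$ the gradient bound in \eqref{ind} holds in all of $\Rd$.

Suppose that the pairs have been found up to the index $j$. Let $N=\max\{|\xi_j|,\rho_j\}$, so that $2^{-j}\le\rho_j\le N\le2$. Write
$$
\frac{u(x_0+\tau_{j+1}x)}{N\tau_{j+1}}=\xi\cdot x+\rho w(x),\qquad\xi=\frac{\xi_j}N,\quad\rho=\frac{\rho_j}N .
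$$
We check the hypotheses of Proposition \ref{pro3-2}. The pair $(\xi,\rho)$ is admissible by \eqref{ind}. The rescaled equation holds in $B_R\supset B_{21}$, and \eqref{scale} gives
$$
[\tilde a]_\lip\le2^{q-p}R^{-j-1}\le1,\qquad
[\tilde f]_\lip\le N^{1-p}R^{-j-1}\le N^{1-p}\theta\rho_j^{p-1}\le\theta\rho .
$$
In $B_R$ we have $|\nabla w|\le1$. For $R^n\le|x|<R^{n+1}$ with $n\ge1$, we use \eqref{ind} with the index $i=\max\{j-n,0\}$. Since $|\xi_i-\xi_j|\le\rho_i+\rho_j$, we get
$$
|\nabla w(x)|\le\frac{3\rho_i}{\rho_j}\le3\cdot2^n\le(\theta R^\gamma)^n\le\theta|x|^\gamma .
$$
Thus Proposition \ref{pro3-2} applies. We define
$$
(\xi_{j+1},\rho_{j+1})=
\begin{cases}
(\xi_j,(1-\theta)\rho_j)&\text{in case (i)},\\
(\xi_j+\rho_je,\frac12\rho_j)&\text{in case (ii)}.
\end{cases}
$$
In case (ii) we have $|\xi_{j+1}|\ge\rho_j=2\rho_{j+1}$. Hence \eqref{ind} holds for $j+1$ in both cases.

Define $\alpha\in(0,1)$ by $R^{-\alpha}=1-\theta$. Then $\rho_j\le(\Lambda\tau_j)^\alpha$. By \eqref{ind} and $|\nabla u|\le1$, the essential oscillation of $\nabla u$ on $B_r(x_0)$ is at most $4(\Lambda r)^\alpha$, for every $r>0$ and $x_0\in B_1$. Therefore $u\in C^{1,\alpha}(B_1)$ and $[\nabla u]_{C^{0,\alpha}(B_1)}\le C\Lambda^\alpha$.
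\end{proof}

\section{Proof of Lemma \ref{key}}
\label{sec5}

Throughout this section the hypotheses (1)--(4) of Lemma \ref{key} are in force. Let
$$
\Phi(x,y)=\lambda|x-y|+\theta\Big(|x|^2+|y|^2-\tfrac14|x-y|^{4/3}\Big),\qquad\Psi(x,y)=w(x)-w(y)-\Phi(x,y).
$$
By (4), $\Psi(x,-x)>0$ for some small $x$. Write $S^2=|x|^2+|y|^2$. From $|x-y|^{4/3}\le|x-y|+|x-y|^2$ and $|x-y|^2\le2S^2$ we get
\begin{equation}
\label{Phi}
\Phi(x,y)\ge\Big(\lambda-\frac\theta4\Big)|x-y|+\frac\theta2S^2 .
\end{equation}
Together with (2), this shows that $S^2<2|x-y|(\frac94+S^\gamma)$ wherever $\Psi>0$. Since $\gamma<\frac12$, it follows that $S<20$ and $S^2\le14|x-y|$ there. Hence $\Psi$ attains a positive maximum over $\Rd\times\Rd$ at some $(\xb,\yb)\in B_{20}\times B_{20}$. With $h=\xb-\yb$ and $r=|h|$, we have
\begin{equation}
\label{loc}
0<r<30,\qquad|\xb|,|\yb|\le4\sqrt r,\qquad w(\xb)-w(\yb)\ge\Big(\lambda-\frac\theta4\Big)r .
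\end{equation}
It remains to prove $r\ge r_*$ and \eqref{key2}. Set $\eta=\rho\theta\sqrt r$ and
\begin{gather*}
A(z)=u(\xb)-u(\xb+z),\qquad B(z)=u(\yb)-u(\yb+z),\\
D(z)=A(z)-B(z)=\rho\big[w(\xb)-w(\yb)-w(\xb+z)+w(\yb+z)\big].
\end{gather*}
By maximality, smooth functions touch $u$ from above at $\xb$ and from below at $\yb$, with respective gradients
\begin{align*}
\xi_1&=\xi+\rho\nabla_x\Phi(\xb,\yb)=\xi+\rho\Big(\lambda-\frac\theta3r^{1/3}\Big)\frac hr+2\rho\theta\xb,\\
\xi_2&=\xi-\rho\nabla_y\Phi(\xb,\yb)=\xi+\rho\Big(\lambda-\frac\theta3r^{1/3}\Big)\frac hr-2\rho\theta\yb .
\end{align*}
By \eqref{loc}, $|\xi_1-\xi_2|\le16\eta$, and both vectors lie within $C\theta r^{1/3}$ of $\xi+\rho\lambda h/r$. In view of (3), there is a universal $c_0>0$ such that the condition
\begin{equation}
\label{nd}
\theta r^{1/3}\le c_0
\end{equation}
implies that every vector in the segment $[\xi_1,\xi_2]$ has length between $\frac18$ and $4$.

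\begin{lemma}[Pointwise estimates]
\label{lem5-1}
The following inequalities hold.
\begin{itemize}
\item[(a)] $A(z)\ge-\xi_1\cdot z-C|z|^2/r$ and $B(z)\le-\xi_2\cdot z+C|z|^2/r$ for $|z|\le r/2$.
\item[(b)] $D(z)\ge-(\xi_1-\xi_2)\cdot z-2\rho\theta|z|^2$ for all $z$.
\item[(c)] $D(z)\ge-C\eta\min\{|z|,|z|^\gamma\}$ for all $z$.
\item[(d)] $D(\zeta-\xb)+D(\zeta-\yb)\ge\frac18\rho\theta r^{4/3}-C\eta r$ for $\zeta\in B_r(\xb)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), compare $\Psi(\xb,\yb)$ with $\Psi(\xb+z,\yb)$ and $\Psi(\xb,\yb+z)$. The Hessian of $\Phi$ is bounded by $C/r$ in this range. Part (b) is the inequality $\Psi(\xb+z,\yb+z)\le\Psi(\xb,\yb)$.

Part (c) follows from (b) when $|z|\le\min\{1,\sqrt r\}$. For all other $z$ it follows from
$$
D(z)\ge-C\rho\theta r(1+|z|^\gamma),
$$
which is a consequence of (2) and \eqref{loc}.

For (d), the terms $w(\zeta)$ cancel in the sum. Since $\Psi(\zeta+h,\zeta-h)\le\Psi(\xb,\yb)\le2\Psi(\xb,\yb)$, we obtain
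\begin{align*}
\rho^{-1}\big[D(\zeta-\xb)+D(\zeta-\yb)\big]&=2\big[w(\xb)-w(\yb)\big]-\big[w(\zeta+h)-w(\zeta-h)\big]\\
&\ge2\Phi(\xb,\yb)-\Phi(\zeta+h,\zeta-h)\\
&=\theta\Big(\tfrac14(2^{4/3}-2)r^{4/3}+2|\xb|^2+2|\yb|^2-2|\zeta|^2-2r^2\Big).
\end{align*}
Finally, $2^{4/3}-2>\frac12$ and $|\zeta|^2+r^2\le|\xb|^2+Cr^{3/2}$.
\end{proof}

The next estimate must be linear in $\eta$. The first-order term in (b) is not integrable against $K$, so we exploit its oddness.

\begin{lemma}[Estimate near the origin]
\label{lem5-2}
Assume \eqref{nd}. For $0<\delta'<\delta\le r/2$,
$$
\int_{\delta'<|z|<\delta}\big[g(z,A(z))-g(z,B(z))\big]\,dz\ge-C\eta\,\delta\kappa(\delta).
$$
\end{lemma}

\begin{proof}
For $|z|\le r/2$ let $b=b(z)=\max\{B(z)+\xi_2\cdot z,-C|z|^2/r\}$, with the constant $C$ of Lemma \ref{lem5-1}(a). Then $|b|\le C|z|^2/r$, and
$$
B\le b-\xi_2\cdot z,\qquad A\ge b-\xi_1\cdot z-C\eta|z|^2/r .
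$$
The bound on $A$ comes from (b) and $\rho\theta\le6\eta/r$ if the maximum equals its first entry, and from (a) otherwise. Let $l\in\{p,q\}$ and $\xi(\tau)=\xi_2+\tau(\xi_1-\xi_2)$. All the quantities above are $O(|z|)$, so
\begin{align*}
J_l(A)-J_l(B)&\ge J_l(b-\xi_1\cdot z)-J_l(b-\xi_2\cdot z)-C\eta|z|^l/r\\
&=-(\xi_1-\xi_2)\cdot z\int_0^1J_l'(b-\xi(\tau)\cdot z)\,d\tau-C\eta|z|^l/r .
\end{align*}
We now replace $b$ by $0$ in the integral. For $l=2$ nothing changes. For $l\ge3$ the integrand changes by at most $C|b||z|^{l-3}$. For $2<l<3$ it changes by at most $C|b||\xi(\tau)\cdot z|^{l-3}$, because $|x^{l-2}-1|\le|x-1|$ for $x\ge0$. Therefore
$$
J_l(A)-J_l(B)\ge J_l(-\xi_1\cdot z)-J_l(-\xi_2\cdot z)-C\frac\eta r|z|^l\,\Theta_l\Big(\frac z{|z|}\Big),
$$
where $\Theta_l(\omega)=1+\int_0^1|\xi(\tau)\cdot\omega|^{l-3}d\tau$ if $2<l<3$, and $\Theta_l=1$ otherwise. Since $|\xi(\tau)|\ge\frac18$ and $l-3>-1$ in the former case, $\int_{\mathbb S^{d-1}}\Theta_l\le C$. Adding the two phases gives
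$$
g(z,A)-g(z,B)\ge g(z,-\xi_1\cdot z)-g(z,-\xi_2\cdot z)-C\frac\eta r|z|^2K(z)\,(\Theta_p+\Theta_q)\Big(\frac z{|z|}\Big).
$$
The first two terms on the right are odd in $z$, so they integrate to zero. By \eqref{K} and \eqref{kappa}, the last term contributes at least $-C\eta r^{-1}\delta^2\kappa(\delta)\ge-C\eta\delta\kappa(\delta)$.
\end{proof}

\begin{lemma}[Estimate away from the origin]
\label{lem5-3}
Assume \eqref{nd}, and let $\mu(z)=\max\{|A(z)|,|B(z)|\}/|z|$. For $0<\delta\le r/2$,
\begin{equation}
\label{int}
\int_{\delta<|z|<100}\mu(z)^{q-2}D_+(z)\,\frac{\kappa(|z|)}{|z|^d}\,dz\le C\eta\,\delta\kappa(\delta).
\end{equation}
\end{lemma}

\begin{proof}
Since $\delta\le15$, we have $1\le\kappa(1)\le C\delta\kappa(\delta)$. We apply \eqref{visc} at $\xb$ and its counterpart at $\yb$. With Lemma \ref{lem5-2} and (1), this gives
$$
\int_{|z|>\delta}\big[g(z,A)-g(z,B)\big]\,dz\le f(\xb)-f(\yb)+C\eta\delta\kappa(\delta)\le C\eta\delta\kappa(\delta).
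$$
By (2), $\mu(z)\le C(1+|z|^\gamma)$. Hence \eqref{ell} and \eqref{K} show that the integral of the positive part of $g(z,A)-g(z,B)$ is at least $c$ times the left side of \eqref{int}. By \eqref{ell} and Lemma \ref{lem5-1}(c), the integral of the negative part is at most
\begin{align*}
&C\eta\int_{|z|>\delta}\min\{|z|,|z|^\gamma\}(1+|z|^\gamma)^{q-2}K(z)\,dz\\
&\qquad\le C\eta\int_\delta^\infty\kappa(\tau)\,d\tau+C\eta\kappa(1)\int_1^\infty\tau^{\gamma(q-1)-\sigma_q}\,d\tau\le C\eta\delta\kappa(\delta).
\end{align*}
Here we used \eqref{K}, \eqref{kappa} and $\gamma(q-1)<\sigma_q-1$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{key}}]
\textbf{Step 1}: $r\ge r_*$. If \eqref{nd} fails, then $r>c_0^3$. So assume \eqref{nd}. In Lemma \ref{lem5-1}(a) take $z=-c_1r\xi_1/|\xi_1|$, with a small universal $c_1\le\frac12$. This gives $A(z)\ge c_1r/16$. Hence the values of $u$ on the segment $[\xb,\xb+z]$ fill an interval of length at least $c_1r/16$. One of these values differs from both $u(\xb)$ and $u(\yb)$ by at least $c_1r/64$. Since $|\nabla u|\le C$ in $B_{120}$, there is a ball $E\subset B_r(\xb)$ of radius $cr$ such that
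$$
|u(\zeta)-u(\xb)|\ge cr\quad\text{and}\quad|u(\zeta)-u(\yb)|\ge cr\qquad\text{for }\zeta\in E .
$$
The two left sides are $|A(\zeta-\xb)|$ and $|B(\zeta-\yb)|$. So for $\zeta\in E$, both $z=\zeta-\xb$ and $z=\zeta-\yb$ satisfy $c_2r<|z|<2r$ and $\mu(z)\ge c$, with a universal $c_2\le\frac12$. Now \eqref{int} with $\delta=c_2r$ yields
$$
\frac1{|E|}\int_E\big[D(\zeta-\xb)+D(\zeta-\yb)\big]\,d\zeta\le C\eta r .
$$
By Lemma \ref{lem5-1}(d), $\rho\theta r^{4/3}\le C\eta r=C\rho\theta r^{3/2}$. The factor $\rho\theta$ cancels, so $r$ is bounded below by a universal constant. With \eqref{loc}, this proves \eqref{key1}.

\textbf{Step 2}: proof of \eqref{key2}. Let $\theta\le c_*\eps^{d+q}$. For small $c_*$, condition \eqref{nd} holds. It suffices to show that $D\le\eps\rho$ in $B_{50}$. Suppose instead that $D(z_0)>\eps\rho$ for some $z_0\in B_{50}$. Let $C_1\ge1$ be a universal bound for $|\nabla w|$ in $B_{120}$. Then $D$ is $2C_1\rho$-Lipschitz in $B_{100}$, and $D(0)=0$. Therefore $D\ge\eps\rho/2$ on a ball $E$ of radius $c\eps$, which is contained in $\{c\eps<|z|<100\}$.

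We claim that $\max\{|A|,|B|\}\ge c\eps$ on a smaller ball $E'\subset E$ of radius $c\eps$. If $\rho\ge1/(16C_1)$, this follows from $\max\{|A|,|B|\}\ge D/2$. If $\rho<1/(16C_1)$, then (3) forces $|\xi|\ge\frac14$, while $|\nabla A+\xi|\le\frac1{16}$ in $E$. So $A$ decreases at a rate of at least $\frac18$ in the direction of $\xi$, and the claim follows again.

Apply \eqref{int} with $\delta=c\eps\le r_*/2$, keeping only the integral over $E'$. Since $\delta^2\kappa(\delta)\le\kappa(1)$, we get
$$
c\,\eps^{d+q-1}\rho\,\kappa(1)\le C\rho\theta\,\eps^{-1}\kappa(1).
$$
This is impossible if $c_*$ is small enough.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
\label{sec6}

We first choose the solution and then adjust the coefficient. For an even function $k\in C_c^\infty(\R)$ supported in $\{6\le|z|\le14\}$, set
$$
m_k=\int_0^\infty k(z)\,dz,\qquad G_k(x)=\int_0^\infty k(z)(x+z-10)_+^2\,dz .
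$$
Let $u$ be continuous, with $u=-10$ on $(-\infty,-4]$, $u(y)=(y-10)_+$ on $[4,\infty)$, and $-10<u<0$ on $[-2,2]$. For $x\in[-2,2]$,
\begin{align}
\label{Q}
\int_\R k(z)J_3(u(x)-u(x+z))\,dz&=m_k(u(x)+10)^2-\int_0^\infty k(z)\big((x+z-10)_+-u(x)\big)^2dz\notag\\
&=m_k(100+20u(x))+u(x)G_k'(x)-G_k(x).
\end{align}

Choose $k_0\ge0$ as above, positive on $[7,13]$ and with $m_{k_0}=1$. Write $G=G_{k_0}$. On $[-2,2]$ we have $0\le G\le36$, $0\le G'\le12$ and $0\le G''\le2$. Define
$$
u=\frac{G-100}{20+G'}\in[-5,-2]\qquad\text{on }[-2,2].
$$
Extend it to a continuous function of the above form, smooth in $(-4,4)$ and with $|u|\le10$ there. Then \eqref{Q} vanishes for $k=k_0$. Moreover $u'=(G'-uG'')/(20+G')$ on $[-2,2]$, so $M(u)$ is bounded independently of $k_0$.

The first phase $P(x)=\mathrm{P.V.}\int_\R(u(x)-u(y))|x-y|^{-5/2}dy$ is smooth on $[-2,2]$. Since $u\ne0$ there, the linear equation $H-uH'=P$ has a smooth solution on $[-2,2]$. Extend it to $H\in C_c^\infty(-3,3)$, and put $k_1(z)=\frac12H'''(10-|z|)$. Then $m_{k_1}=0$ and $G_{k_1}=H$, so \eqref{Q} equals $-P$ for $k=k_1$. Since $k_1$ is supported in $\{7<|z|<13\}$, the function $k=Nk_0+k_1$ is nonnegative for large $N$. Thus $u$ solves \eqref{main} pointwise in $B_2$ with the coefficient
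$$
a(x,y)=|x-y|^{13/4}k(x-y),
$$
which satisfies $(A_1)$--$(A_4)$.

Now let $k_0$ run through a sequence converging weakly to $\delta_{10}+\delta_{-10}$. Then $G\to x_+^2$ in $C^1([-2,2])$, so $u\to-5+\frac12x_+$ uniformly on $[-2,2]$. The limit is not differentiable at $0$. Hence $[u']_{C^{0,\alpha}(B_1)}\to\infty$ for every $\alpha\in(0,1)$, while $M(u)$ stays bounded. Finally, since $q-p=1$, the function $\|a\|_\lip u$ solves \eqref{main} with the coefficient $a/\|a\|_\lip$, whose norm is $1$. This normalization does not change the ratio $[u']_{C^{0,\alpha}(B_1)}/M(u)$. \qed

\end{document}
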